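# Small constant mean curvature hypersurfaces concentrate at critical points, without assumptions on area, topology or dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Σ be an embedded constant mean curvature hypersurface with free boundary in a smooth domain $\Omega\subset\mathbb R^{n+1}$. We prove that, along ∂Σ, the gradient of the mean curvature of ∂Ω is at most $C\operatorname{diam}\Sigma$. The constant does not depend on the area, topology or mean curvature of Σ, and the linear rate is optimal. This removes the restrictions on dimension, topology and rescaled size from a theorem of Laurain. The same method shows that closed embedded constant mean curvature hypersurfaces of a Riemannian manifold can shrink only to critical points of the scalar curvature. This answers, for embedded hypersurfaces, a question of Pacard and Xu.

## 1. Introduction

Throughout, $n\ge2$, and mean curvature is the sum of the principal curvatures. Let $\Omega\subset\mathbb R^{n+1}$ be a smooth domain, and let $\mathcal H$ be the mean curvature of ∂Ω. A *free boundary CMC hypersurface* is a compact, connected, smooth embedded hypersurface $\Sigma\subset\overline\Omega$ with the following properties:

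- $\Sigma\cap\partial\Omega=\partial\Sigma\neq\emptyset$;
- Σ meets ∂Ω orthogonally;
- its mean curvature vector has constant length $H$.

Diameters are always extrinsic.

### Previous results

Fall [F1] constructed free boundary CMC surfaces close to small hemispheres near any nondegenerate critical point of $\mathcal H$. He also showed that isoperimetric regions of small volume concentrate at maxima of $\mathcal H$ [F2].

For surfaces that need not minimize area, the best converse I know is due to Laurain [L1]. He considers embedded free boundary **discs in $\mathbb R^3$** with $H\to\infty$ and
$$\operatorname{diam}\Sigma=O(H^{-1}),\qquad |\Sigma|=O(H^{-2}),\tag{1.1}$$
and shows that they subconverge to a critical point of $\mathcal H$. Assumption (1.1) bounds the number of bubbles in his blow-up analysis, and no rate is obtained. The later bubbling theorems of Delgadino–Weser [DW] and Jia–Zhang [JZ] concern the shape of capillary hypersurfaces rather than their location.

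For closed hypersurfaces in a Riemannian manifold, the scalar curvature $\mathcal R$ plays the role of $\mathcal H$ (Ye [Y], Druet [D]). The following question appears in Pacard–Xu [PX] and is restated in [L2]: if every ball centred at $p$ contains a CMC surface, must $p$ be a critical point of $\mathcal R$? Laurain [L2] proved this for embedded 2-spheres of area $O(H^{-2})$ in 3-manifolds. Bounding the number of bubbles is a real restriction, since Butscher and Mazzeo [BM] constructed compact embedded CMC chains in which the number of spheres is of order $H$.

### New results

**Theorem A.** *Let $\Omega\subset\mathbb R^{n+1}$ be a smooth domain and $K\subset\partial\Omega$ a compact set. There are $d_0,C>0$ with the following property. If Σ is a free boundary CMC hypersurface that meets $K$ and has diameter $d\le d_0$, then $H\ge 1/(Cd)$ and*
$$\max_{\partial\Sigma}|\nabla\mathcal H|\le C\,d.\tag{1.2}$$
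*Moreover, there is a point $q\in\partial\Omega$, at distance at most $Cd^2$ from the convex hull of ∂Σ, such that*
$$|\nabla\mathcal H(q)|\le C\,(H^{-1}+d^2).\tag{1.3}$$

**Corollary.** *If free boundary CMC hypersurfaces $\Sigma_k$ converge in Hausdorff distance to a point, that point is a critical point of $\mathcal H$. If Ω is bounded, a subsequence converges to such a point under either one of the conditions*
$$\operatorname{diam}\Sigma_k\to0\qquad\text{or}\qquad(1+H_k)^{n-1}|\Sigma_k|\to0 .$$

Thus in $\mathbb R^3$ the two bounds (1.1) can be replaced by $\operatorname{diam}\Sigma=o(1)$ alone, or by $|\Sigma|=o(H^{-1})$ alone, and the topology is arbitrary.

**Theorem B.** *Let $M^{n+1}$ be a Riemannian manifold and $K\subset M$ a compact set. There are $d_0,C>0$ such that every closed, connected, embedded CMC hypersurface Σ that meets $K$ and has diameter $d\le d_0$ satisfies*
$$\max_\Sigma|\nabla\mathcal R|\le C\,d.$$

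**Sharpness.** Near a nondegenerate critical point $p$ we have $|\nabla\mathcal H(x)|\ge c|x-p|$. Fall's hemispheres therefore satisfy $\max_{\partial\Sigma}|\nabla\mathcal H|\ge c'd$, so the rate in (1.2) is optimal. Ye's spheres show the same for Theorem B.

In the Corollary, neither "$\to0$" can be weakened to "bounded". The half-tubes of Fall and Mahmoudi [FM] around a nondegenerate closed geodesic of ∂Ω have bounded diameter and area of order $H^{1-n}$, and they do not converge to a point.

### Method

We use no blow-up argument. As in Reilly's proof of Alexandrov's theorem [R], we work with the torsion function of the enclosed region. We also use Weinberger's $P$-function [W] and the quadratic deficit δ familiar from stability results [CM, MP]. Mixed torsion problems were used for capillary hypersurfaces in [JXZ, DW].

An exact balancing identity (Lemma 3) expresses the curvature force on Σ through a quantity that is *linear* in the deviation from a union of balls. Cauchy–Schwarz bounds this quantity in terms of $\sqrt\delta$, which is too weak when $Hd$ is large. The main new ingredient is an explicit vector field (Lemma 4) showing that the quantity is in fact of order δ, up to terms we can control.

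In the free boundary case, the errors must also be measured against the wetted area rather than $|\Sigma|$, because bubbles away from ∂Ω feel no force. This is done in Section 6.

## 2. Set-up and the torsion function

We treat two cases together: **(F)** is the setting of Theorem A, and **(R)** is that of Theorem B. Fix $p\in\Sigma\cap K$. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on the ambient space and $K$. We decrease $d_0$ finitely many times. Bilinear forms and endomorphisms are identified using the metric.

### The enclosed region

In case (R), use normal coordinates at $p$. Then Σ bounds a compact connected region $E$ contained in its coordinate convex hull. Put $W=\emptyset$.

In case (F), let ρ be the signed distance to ∂Ω, negative in Ω, and put $N=\nabla\rho$ and $h=\nabla^2\rho$. Then $hN=0$, and on ∂Ω the tensor $h$ is the second fundamental form. Use Fermi coordinates $(y,\rho)$, where $y$ are normal coordinates on ∂Ω at $p$. The metric is $d\rho^2+g_{ij}(y,\rho)\,dy^idy^j$.

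Near a point of ∂Σ, after rotating $y$, the hypersurface Σ is a graph $y^1=\psi(y^2,\dots,y^n,\rho)$ with $\partial_\rho\psi=0$ at $\rho=0$. Hence the union of Σ with its image under $\rho\mapsto-\rho$ is a closed, connected, embedded $C^{2,1}$ hypersurface. It bounds a symmetric domain $\widehat E$ contained in its coordinate convex hull.

Let $E$ be the part of the closure of $\widehat E$ where $\rho\le0$, and let $W=E\cap\partial\Omega$. Then $E$ is a compact connected manifold with corners, $\partial E=\Sigma\cup W$, and $\partial W=\partial\Sigma$. The outer normal along $W$ is $N$.

In both cases $E$ lies within distance $Cd$ of $p$. Let ν be the outer normal along Σ, and let $H_\nu=\pm H$ be the corresponding mean curvature. Let $F$ be half the sum of the squares of the coordinates, so that $\nabla^2F=I+O(d)$. At a maximum point of $F$ on Σ we have $\nu=\nabla F/|\nabla F|$ and
$$0\ge\Delta_\Sigma F=n+O(d)-H_\nu|\nabla F|.$$
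By reflection, this also holds if the maximum lies on ∂Σ. Hence $H_\nu=H\gtrsim1/d$.

### Rescaling

Put $\varepsilon=n/H\lesssim d$, and **multiply the metric by $\varepsilon^{-2}$**. Then Σ has mean curvature $n$. From now on, norms, measures, curvature tensors, and $\rho,N,h,\nu$ refer to the new metric unless stated otherwise. The functions $\mathcal H,\mathcal R,y^i$ and the number $d$ keep their original meaning.

In case (F), fix a Euclidean ball $\mathcal B$ centred at $p$, of original radius $O(d)$, that contains the closed 6-neighbourhood of $E$. We have
$$\begin{aligned}
&\text{(F)}\quad |h|\lesssim\varepsilon,\ \ |\nabla h|\lesssim\varepsilon^2\ \text{ on }\mathcal B,\qquad \operatorname{tr}h=\varepsilon\mathcal H\ \text{ on }\partial\Omega;\\
&\text{(R)}\quad |\mathrm{Rm}|\lesssim\varepsilon^2,\qquad \operatorname{tr}\mathrm{Ric}=\varepsilon^2\mathcal R\ \text{ on }E.
\end{aligned}\tag{2.1}$$

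**Lemma 1.** *There is $u\in C^2(E)$, smooth in the interior and negative on $E\setminus\Sigma$, such that*
$$\Delta u=n+1\ \text{ in }E,\qquad u=0\ \text{ on }\Sigma,\qquad\partial_Nu=0\ \text{ on }W.$$

*Proof.* Case (R) is standard. In case (F), write $\Delta=\Delta'+b\,\partial_\rho$, where $\Delta'=\partial_\rho^2+g^{ij}\partial_i\partial_j+b^i\partial_i$. Extend $g^{ij}$ and $b^i$ evenly, and $b$ oddly, from $\{\rho\le0\}$. The coefficients of Δ′ are then Lipschitz, and $b$ is bounded.

By [GT, Theorem 9.15], the problem $(\Delta'+b\partial_\rho)u=n+1$ has a unique solution in $W^{2,r}\cap W^{1,r}_0(\widehat E)$, where we fix $r>n+1$. This solution is $C^{1,\alpha}$ up to the boundary. By uniqueness it is even, so $\partial_\rho u=0$ on $W$. The function $b\,\partial_\rho u$ is even and Hölder continuous on $E$, hence Hölder continuous on the closure of $\widehat E$.

By [GT, Theorem 6.14], the equation $\Delta'\tilde u=n+1-b\,\partial_\rho u$ with zero boundary values has a solution that is $C^{2,\alpha}$ up to the boundary. Uniqueness in $W^{2,r}$ gives $\tilde u=u$. The strong maximum principle gives $u<0$ in $\widehat E$. ∎

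Define
$$V=\nabla u,\qquad w=\nabla^2u-I,\qquad f=\tfrac12(|V|^2-1)-u,\qquad s=\partial_\nu u\ge0\ \text{ on }\Sigma .$$
On a Euclidean unit ball, $w=0$, $f=0$ and $s=1$. In general,
$$\operatorname{tr}w=0,\qquad\nabla V=I+w,\qquad\nabla f=wV,\qquad\operatorname{div}w=\mathrm{Ric}(V,\cdot).\tag{2.2}$$
On Σ we have $\Delta u=\nabla^2u(\nu,\nu)+ns$, and therefore
$$V=s\nu,\qquad1+2f=s^2,\qquad w(\nu,\nu)=n(1-s)\qquad\text{on }\Sigma.\tag{2.3}$$
Differentiating $\langle V,N\rangle=0$ along $W$ gives
$$w(N,T)=-h(V,T)\qquad\text{on }W,\text{ for }T\perp N.\tag{2.4}$$

We will apply the divergence theorem on $E$ only to fields that are continuous on $E$, are $C^1$ in the interior, and have bounded divergence. This is justified by approximating $E$ from inside.

**Lemma 2.** *We have $|V|\le6$ and $|u|\le32$. In particular, $f$ and $s$ are uniformly bounded.*

*Proof.* We first choose a function φ with
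$$1\le\varphi\le2,\quad\Delta\varphi\ge4|\nabla\varphi|^2+4|\mathrm{Ric}|\ \text{ in }E,\qquad\partial_N\varphi\le-2\varphi|h|\ \text{ on }W .$$
These conditions are scale invariant, so we may work in the original metric. In case (F), take $\varphi=1-a_0\rho+b_0\rho^2$, with $a_0\ge2\sup|h|$ near $K$. In case (R), take $\varphi=1+b_0\operatorname{dist}(p,\cdot)^2$. The conditions hold if $b_0$ is chosen large and then $d_0$ small. After rescaling, we also have $|\nabla\varphi|\le C\varepsilon\le1$.

Let $Q=\varphi|V|^2-u$. By Bochner's formula and $|\nabla^2u|^2\ge n+1$,
$$\begin{aligned}\Delta Q&=2\varphi|\nabla^2u|^2+2\varphi\,\mathrm{Ric}(V,V)+4\nabla^2u(V,\nabla\varphi)+|V|^2\Delta\varphi-(n+1)\\&\ge|\nabla^2u|^2-(n+1)+\big(\Delta\varphi-4|\nabla\varphi|^2-4|\mathrm{Ric}|\big)|V|^2\ge0 .\end{aligned}$$
On $W$ we have $\partial_NQ=|V|^2\partial_N\varphi-2\varphi h(V,V)\le0$. At a point of Σ where $Q\ge32$ we have $s\ge4$, so
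$$\partial_\nu Q=s\big(s\,\partial_\nu\varphi+2\varphi(n+1-ns)-1\big)<0 .$$

The field $(Q-32)_+^2\nabla Q$ thus has nonpositive flux, while its divergence is at least $2(Q-32)_+|\nabla Q|^2$. Hence $(Q-32)_+$ is constant. The strict inequality on Σ forces this constant to be zero. ∎

## 3. The deficit and a balancing identity

Set
$$\delta=\int_E|w|^2+n\int_\Sigma(1-s)^2,\qquad\omega=|w|+|f| .$$
We have $\operatorname{div}(f^2V)=(n+1)f^2+2f\,w(V,V)$, and $|f|\lesssim|1-s|$ on Σ. Integration and Young's inequality give
$$\int_E\omega^2\lesssim\delta.\tag{3.1}$$

For a 2-tensor $A$, write $\operatorname{tr}_\Sigma A=\operatorname{tr}A-A(\nu,\nu)$, and define
$$L(A)=\int_\Sigma(1-s)\operatorname{tr}_\Sigma A-\int_E\langle A,w\rangle .$$

**Lemma 3.** *We have*
$$L(I)=\delta+\int_Wh(V,V)+\int_E\mathrm{Ric}(V,V).\tag{3.2}$$
*If $X$ is a smooth vector field tangent to $W$, and $A$ is the symmetric part of $\nabla X$, then*
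$$L(A)=\int_Wh(V,X)+\int_E\mathrm{Ric}(V,X).\tag{3.3}$$

*Proof.* Integrating $\operatorname{div}(wV)=|w|^2+\mathrm{Ric}(V,V)$ and using (2.3) and (2.4) gives Reilly's formula
$$n\int_\Sigma s(1-s)-\int_Wh(V,V)=\int_E\big(|w|^2+\mathrm{Ric}(V,V)\big).$$
Adding $n\int_\Sigma(1-s)^2$ to both sides gives (3.2).

For (3.3), the Ricci identity gives
$$\operatorname{div}\big((\operatorname{div}X)V-\nabla_VX\big)=n\operatorname{div}X-\langle A,w\rangle-\mathrm{Ric}(V,X).$$
The normal component of this field is $s\operatorname{tr}_\Sigma A$ on Σ, and $-\langle\nabla_VX,N\rangle=h(V,X)$ on $W$.

On the other hand, Σ has mean curvature $n$, and its conormal along ∂Σ is $N$, which is orthogonal to $X$. Therefore
$$\int_\Sigma\operatorname{tr}_\Sigma A=n\int_\Sigma\langle X,\nu\rangle=n\int_E\operatorname{div}X .$$
Combining these facts gives (3.3). ∎

## 4. The corrector field

Given a vector field ξ and an endomorphism field $G$, both of class $C^1(E)$, define
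$$Z[\xi,G]=(1+2f)\,w\xi-w(V,\xi)\,V+\big(w(V,V)+nf\big)\xi-f\big((\operatorname{tr}G)V-GV\big).$$
The field $G$ need not be symmetric. We regard $\nabla\xi$ as the endomorphism $T\mapsto\nabla_T\xi$. With $(e_i)$ an orthonormal frame, put
$$\Theta=\nabla\xi-G,\qquad\theta(T)=T(\operatorname{tr}G)-\sum_i\langle(\nabla_{e_i}G)T,e_i\rangle .$$

**Lemma 4.** *The field $Z=Z[\xi,G]$ satisfies $|Z|\lesssim(|\xi|+|G|)\,\omega$. In the interior of $E$,*
$$\operatorname{div}Z=\langle G,w\rangle+O\Big((|\xi|+|G|)\,\omega^2+(|\Theta|+|\theta|)\,\omega+|\mathrm{Rm}||\xi|\Big).\tag{4.1}$$
*On Σ,*
$$\langle Z,\nu\rangle=(1-s)\operatorname{tr}_\Sigma G+O\big((|\xi|+|G|)(1-s)^2\big).\tag{4.2}$$

*Proof.* The bound on $|Z|$ follows from Lemma 2. By (2.2),
$$\begin{aligned}
\operatorname{div}\big((1+2f)w\xi\big)&=2\langle wV,w\xi\rangle+(1+2f)\big(\langle w,\nabla\xi\rangle+\mathrm{Ric}(V,\xi)\big),\\
\operatorname{div}\big(w(V,\xi)V\big)&=(n+2)w(V,\xi)+(\nabla_Vw)(V,\xi)+\langle wV,w\xi\rangle+w(V,\nabla_V\xi),\\
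\operatorname{div}\big((w(V,V)+nf)\xi\big)&=(n+2)w(V,\xi)+(\nabla_\xi w)(V,V)+2\langle wV,w\xi\rangle\\&\qquad+(w(V,V)+nf)\operatorname{div}\xi,\\
\operatorname{div}\big(f((\operatorname{tr}G)V-GV)\big)&=(w(V,V)+nf)\operatorname{tr}G-w(V,GV)-f\langle G,w\rangle+f\,\theta(V).
\end{aligned}$$
The Ricci identity gives $(\nabla_\xi w)(V,V)-(\nabla_Vw)(V,\xi)=O(|\mathrm{Rm}||\xi|)$. The alternating sum of the four formulas is therefore
$$\begin{aligned}\operatorname{div}Z={}&\langle G,w\rangle+3f\langle G,w\rangle+3\langle wV,w\xi\rangle+(1+2f)\langle\Theta,w\rangle\\&+(w(V,V)+nf)\operatorname{tr}\Theta-w(V,\Theta V)-f\,\theta(V)+O(|\mathrm{Rm}||\xi|).\end{aligned}$$
This proves (4.1).

On Σ, by (2.3), the first two terms of $Z$ contribute $s^2w(\nu,\xi)-s^2w(\nu,\xi)=0$ to $\langle Z,\nu\rangle$. Thus
$$\langle Z,\nu\rangle=n\big(s^2(1-s)+f\big)\langle\xi,\nu\rangle-fs\operatorname{tr}_\Sigma G .$$
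Since $f=(s^2-1)/2$ on Σ,
$$s^2(1-s)+f=-\tfrac12(2s+1)(1-s)^2,\qquad-fs=(1-s)-\tfrac12(s+2)(1-s)^2 .$$
This proves (4.2). ∎

If $B$ is a smooth symmetric tensor and $(\xi,G)=(BV,B)$, then $\Theta=(\nabla B)V+Bw$. Hence
$$\operatorname{div}Z[BV,B]=\langle B,w\rangle+O\big(|B|\,\omega^2+|\nabla B|\,\omega+|B||\mathrm{Rm}|\big).\tag{4.3}$$

## 5. Proof of Theorem B

We begin with the closed case, which is shorter. Put
$$m=\int_E|u|>0,\qquad\mu=m+\delta,$$
and let γ be the maximum of $|\nabla\mathcal R|$ on $E$, measured in the original metric. Note that $\gamma\lesssim1$.

By the definition of $f$,
$$\operatorname{div}(uV)=1+2f+(n+3)u.\tag{5.1}$$
Integrating and using (3.1) gives $|E|\le(n+3)m+C\sqrt{\delta|E|}$, so $|E|\lesssim\mu$.

Now integrate (4.3) and use (4.2) and (3.1). For every smooth symmetric $B$, we obtain
$$|L(B)|\lesssim\|B\|_\infty(\delta+\varepsilon^2\mu)+\|\nabla B\|_\infty\sqrt{\delta\mu}.\tag{5.2}$$
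Also, integration by parts and the contracted Bianchi identity give, for every $C^1$ field $Y$,
$$\int_E\mathrm{Ric}(V,Y)=\int_E|u|\Big(\tfrac12\varepsilon^2\,Y(\mathcal R)+\langle\mathrm{Ric},\nabla Y\rangle\Big).\tag{5.3}$$

Let $x^i$ be normal coordinates at $p$ for the original metric. For a fixed vector field $X$, rescaling leaves the endomorphism $\nabla X$ unchanged and multiplies $|\nabla^2X|$ by ε.

**Dilation.** Take $X=\sum x^i\partial_i$, and let $A$ be the symmetric part of $\nabla X$. The Christoffel symbols vanish at $p$, so $|A-I|\lesssim d^2$ and $|\nabla A|\lesssim\varepsilon d$. Lemma 3 gives
$$\delta=\int_E\mathrm{Ric}(V,X-V)-L(A-I).$$
We have $|(X-V)(\mathcal R)|\lesssim(d+\varepsilon)\gamma$, and the symmetric part of $\nabla(X-V)$ is $A-I-w$. Using (5.2), (5.3) and $\varepsilon\lesssim d$, we find
$$\delta\lesssim\varepsilon^2d\gamma\mu+\varepsilon^2d^2\mu+d^2\delta+\varepsilon d\sqrt{\delta\mu}.$$
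By Young's inequality and absorption, $\delta\lesssim\varepsilon^2d(\gamma+d)\mu$. For small $d_0$ this implies
$$\mu\le2m,\qquad\delta\lesssim\varepsilon^2d(\gamma+d)\,m.\tag{5.4}$$

**Translations.** Take $X=\partial_i$. Now $|A|\lesssim d$ and $|\nabla A|\lesssim\varepsilon$. By (3.3) and (5.2)–(5.4),
$$\varepsilon^2\Big|\int_E|u|\,\partial_i\mathcal R\Big|\lesssim d(\delta+\varepsilon^2\mu)+\varepsilon\sqrt{\delta\mu}\lesssim\varepsilon^2m\Big(d+\sqrt{d(\gamma+d)}\Big).$$
The oscillation of $\partial_i\mathcal R$ on $E$ is $O(d)$. Dividing by $\varepsilon^2m$ therefore gives $\gamma\lesssim d+\sqrt{d\gamma}$, so $\gamma\lesssim d$. ∎

## 6. Proof of Theorem A

We are now in case (F), so $\mathrm{Rm}=0$. In this section put
$$m=\int_W|u|>0,\qquad\mu=m+\delta .$$
We have no a priori bound for $|E|$ in terms of μ, so we first isolate the part of $E$ that μ does control.

### 6.1. A cutoff for the bubbles centred near ∂Ω

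Let $x$ be the position vector with origin $p$. Define the *centre map*
$$c(x)=x-V(x)\in\mathcal B .$$
It satisfies $\nabla c=-w$. Put $z=\rho\circ c$ and $v=-\langle V,N\rangle$. Then $|\nabla z|\le|w|$, and Taylor's formula gives
$$z=\rho+v+O(\varepsilon).$$
Thus $z=O(\varepsilon)$ on $W$. Since $\rho\le0$ on $E$, we also have $v\ge z-C\varepsilon$ on $E$.

Let $\tau=1/(48(n+3))$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,-\tau]$ and 1 on $[-\tau/2,\infty)$. Set $\eta=\chi(z)^2\in C^1(E)$. For small $d_0$,
$$\eta=1\ \text{ on }W,\qquad v\ge-2\tau\ \text{ where }\eta>0,\qquad|\nabla\eta|\lesssim\sqrt\eta\,|w|.\tag{6.1}$$

**Lemma 5.** *We have $\int_E\eta+|W|\lesssim\mu$, and*
$$\int_E\eta\,\omega+\int_W|f|\lesssim\sqrt{\delta\mu}.\tag{6.2}$$

*Proof.* Put $J=\int_E\eta$ and $\mathcal E=\sqrt{\delta J}+\varepsilon J$. Besides (5.1), we have
$$\operatorname{div}(-uvN)=v^2+u+u\,w(N,N)+O(\varepsilon),\qquad\operatorname{div}(-uN)=v+O(\varepsilon).$$
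The fields $\eta uV$, $-\eta uvN$ and $-\eta uN$ have total fluxes $0$, $0$ and $m$, respectively. By (3.1) and (6.1), it follows that
$$J=(n+3)\int_E\eta|u|+O(\mathcal E),\qquad\int_E\eta v^2=\int_E\eta|u|+O(\mathcal E),\qquad\int_E\eta v=m+O(\mathcal E).$$
Where $\eta>0$, we have $v^2\le6|v|\le6v+24\tau$. Therefore
$$\frac J{n+3}\le6m+24\tau J+O(\mathcal E).$$
Since $24\tau=1/(2(n+3))$, absorption gives $J\lesssim\mu$.

Next consider the field $\eta(2V+N)$. Its normal component is 1 on $W$. On Σ its normal component is at least $\eta(2s-1)\ge-(1-s)^2$. The integral of its divergence is $O(J+\sqrt{\delta J})$. Hence $|W|\lesssim\mu$.

Finally, integrating $\operatorname{div}(f^2N)=2f\,w(V,N)+f^2\operatorname{tr}h$ gives $\int_Wf^2\lesssim\delta$. Now (6.2) follows from Cauchy–Schwarz. ∎

### 6.2. The estimate that is linear in the deficit

**Lemma 6.** *Let $Y$ be a smooth vector field on $\mathcal B$ with $|\nabla Y|\le a\lesssim1$ and $|\nabla^2Y|\lesssim\varepsilon$. Let $B$ be the symmetric part of $\nabla Y$. Assume that $B(N,T)=0$ on $W$ for all $T\perp N$. Then*
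$$L(B)=\int_Wh(V,BV)+O\big(a\delta+\varepsilon\sqrt{\delta\mu}\big).$$

*Proof.* We use two correctors,
$$Z_1=Z[BV,\,B],\qquad Z_2=Z[\,Y-Y\circ c,\ \nabla Y\,].$$
For both, $|\xi|+|G|\lesssim a$, $\operatorname{tr}_\Sigma G=\operatorname{tr}_\Sigma B$ and $\langle G,w\rangle=\langle B,w\rangle$.

For $Z_2$, the chain rule gives $\Theta=((\nabla Y)\circ c)\,w$. Also $\theta=0$, because partial derivatives commute. So (4.3) and (4.1) give
$$\operatorname{div}Z_1=\langle B,w\rangle+O(a\omega^2+\varepsilon\omega),\qquad\operatorname{div}Z_2=\langle B,w\rangle+O(a\omega^2).$$
Let $Z=\eta Z_1+(1-\eta)Z_2$. Since $|\nabla\eta|\,|Z_1-Z_2|\lesssim a\omega^2$,
$$\operatorname{div}Z=\langle B,w\rangle+O(a\omega^2+\varepsilon\eta\,\omega).$$

On Σ, (4.2) gives $\langle Z,\nu\rangle=(1-s)\operatorname{tr}_\Sigma B+O(a(1-s)^2)$. On $W$ we have $Z=Z_1$, and both $V$ and $BV$ are tangent to $W$. By (2.4),
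$$\langle Z,N\rangle=(1+2f)\,w(N,BV)=-h(V,BV)+O(\varepsilon|f|).$$
The divergence theorem, (3.1) and (6.2) complete the proof. ∎

**Lemma 7.** *Let $A$ be a smooth symmetric tensor with $|A|\lesssim1$ and $|\nabla A|\lesssim\varepsilon$. Then*
$$\int_Wh(V,AV)=\int_W|u|\,\langle h,A\rangle+O\big(\varepsilon\sqrt{\delta\mu}+\varepsilon^2\mu\big).$$

*Proof.* Let $P=hA$ be the matrix product. Its range is orthogonal to $N$, and $|P|\lesssim\varepsilon$, $|\nabla P|\lesssim\varepsilon^2$. Since $u=0$ on $\partial W$, integration by parts on $W$ gives
$$\int_W\langle V,PV\rangle=\int_W|u|\operatorname{div}_W(PV)=\int_W|u|\big(\langle h,A\rangle+\operatorname{tr}(Pw)+O(\varepsilon^2)\big).$$

To estimate the middle term, let $U=\operatorname{tr}(Pw)N-PwN$. Then $\langle U,N\rangle=\operatorname{tr}(Pw)$ and $|U|\lesssim\varepsilon|w|$. In Cartesian coordinates, the terms of $\operatorname{div}U$ that contain third derivatives of $u$ are
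$$P_{ij}u_{jik}N_k-P_{kj}u_{jlk}N_l=0 .$$
Hence $|\operatorname{div}U|\lesssim\varepsilon^2|w|$. The field $\eta uU$ vanishes on Σ, so the divergence theorem gives
$$\Big|\int_Wu\operatorname{tr}(Pw)\Big|\lesssim\varepsilon\int_E\big(\eta|w|+|w|^2\big)\lesssim\varepsilon\sqrt{\delta\mu}.$$
Here we used (6.1), (6.2) and $\delta\le\mu$. ∎

### 6.3. Conclusion

Consider the dilation and translation fields of the Fermi chart,
$$X_0=\sum_iy^i\partial_{y^i}+\rho\,\partial_\rho,\qquad X_i=\partial_{y^i}\quad(1\le i\le n).$$
Let $X$ be one of them, and let $A$ be the symmetric part of $\nabla X$. Put $\lambda=1$ if $X=X_0$, and $\lambda=0$ otherwise.

The field $X$ is tangent to ∂Ω. The Lie derivative of $d\rho^2+g_{ij}dy^idy^j$ along $X$ has no $d\rho\,dy^i$ terms, so $A(N,T)=0$ for $T\perp N$.

In the original metric, these fields are uniformly bounded in $C^2$, and $\nabla X_0(p)=I$. After rescaling we therefore have $|\nabla^2X|\lesssim\varepsilon$ on $\mathcal B$, and
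$$a:=\sup_{\mathcal B}|\nabla X-\lambda I|\lesssim\begin{cases}d&\text{if }X=X_0,\\1&\text{otherwise.}\end{cases}$$

Write $L(A)=\lambda L(I)+L(A-\lambda I)$. Apply (3.2) to the first term, and Lemma 6 with $Y=X-\lambda x$ to the second. The two boundary integrals add up to $\int_Wh(V,AV)$. Lemma 7 then gives
$$L(A)=\lambda\delta+\int_W|u|\,\langle h,A\rangle+O\big(a\delta+\varepsilon\sqrt{\delta\mu}+\varepsilon^2\mu\big).$$
On the other hand, (3.3), integration by parts on $W$, and the Codazzi equation $\operatorname{div}_Wh=\nabla^W\operatorname{tr}h$ give
$$L(A)=\int_Wh(V,X)=\int_W|u|\big(\varepsilon X(\mathcal H)+\langle h,A\rangle\big).$$
The terms containing $\langle h,A\rangle$ cancel, leaving
$$\varepsilon\int_W|u|\,X(\mathcal H)=\lambda\delta+O\big(a\delta+\varepsilon\sqrt{\delta\mu}+\varepsilon^2\mu\big).\tag{6.3}$$

Let γ be the maximum of $|\nabla\mathcal H|$ on $W$, measured in the original metric. Note that $\gamma\lesssim1$.

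**Dilation.** For $X=X_0$ we have $|X_0(\mathcal H)|\lesssim d\gamma$ on $W$. So (6.3) gives
$$\delta\lesssim\varepsilon d\gamma\,m+d\,\delta+\varepsilon\sqrt{\delta\mu}+\varepsilon^2\mu .$$
By Young's inequality and absorption, $\delta\lesssim\varepsilon(d\gamma+\varepsilon)\mu$. For small $d_0$ this implies
$$\mu\le2m,\qquad\delta\lesssim\varepsilon(d\gamma+\varepsilon)\,m.\tag{6.4}$$

**Translations.** Let σ be the probability measure on $W$ with density $|u|/m$. Apply (6.3) with $X=X_i$, and use (6.4) together with $\varepsilon\sqrt{\delta\mu}\le\delta+\varepsilon^2\mu$. This gives
$$\Big|\int_W\partial_{y^i}\mathcal H\,d\sigma\Big|\lesssim\frac{\delta}{\varepsilon m}+\varepsilon\lesssim d\gamma+\varepsilon.\tag{6.5}$$
The oscillation of $\partial_{y^i}\mathcal H$ on $W$ is $O(d)$, and $\varepsilon\lesssim d$. Hence $\gamma\lesssim d+d\gamma$, so $\gamma\lesssim d$. This proves (1.2).

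For (1.3), return to the original metric. Let $q\in\partial\Omega$ be the point with coordinates $\bar y=\int_Wy\,d\sigma$. In the chart, $W$ lies in the convex hull of $\partial W=\partial\Sigma$, and so does $\bar y$. The parametrization of ∂Ω is affine up to an error $O(d^2)$ on this set. Thus $q$ is within $O(d^2)$ of the Euclidean convex hull of ∂Σ.

Taylor expansion at $\bar y$ gives
$$\partial_{y^i}\mathcal H(q)=\int_W\partial_{y^i}\mathcal H\,d\sigma+O(d^2).$$
By (6.5) and $\gamma\lesssim d$, the right-hand side is $O(\varepsilon+d^2)$. Since $\varepsilon=n/H$, this proves (1.3). ∎

## 7. Proof of the Corollary

The first assertion follows from (1.2), taking for $K$ a compact neighbourhood in ∂Ω of the limit point. If Ω is bounded and $\operatorname{diam}\Sigma_k\to0$, a subsequence converges to a point.

It remains to check the standard bound $\operatorname{diam}\Sigma\lesssim\Lambda^{n-1}|\Sigma|$ for bounded Ω, where $\Lambda=1+H$. We work in the original metric.

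Extend $N$ to a smooth vector field on $\overline\Omega$, and let $\zeta\ge0$ be Lipschitz on Σ. The tangential divergence theorem applied to $\zeta N$ gives
$$\int_{\partial\Sigma}\zeta\lesssim\int_\Sigma(|\nabla\zeta|+\Lambda\zeta).$$
The Michael–Simon inequality [MS], in its form with boundary term, then yields
$$\|\zeta\|_{L^{n/(n-1)}(\Sigma)}\lesssim\int_\Sigma(|\nabla\zeta|+H\zeta)+\int_{\partial\Sigma}\zeta\lesssim\int_\Sigma(|\nabla\zeta|+\Lambda\zeta).$$

For $x\in\Sigma$, the function $\beta(r)=|\Sigma\cap B_r(x)|$ therefore satisfies $\beta^{(n-1)/n}\le C(\beta'+\Lambda\beta)$ for almost every $r$. Either $\beta(1/\Lambda)\ge(2C\Lambda)^{-n}$, or $(\beta^{1/n})'\ge1/(2Cn)$ almost everywhere on $(0,1/\Lambda)$. In both cases $\beta(1/\Lambda)\gtrsim\Lambda^{-n}$.

Since Σ is connected, it contains the centres of at least $\frac12\Lambda\operatorname{diam}\Sigma$ disjoint balls of radius $1/\Lambda$. Summing the areas of Σ in these balls gives the bound. ∎

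## References

[BM] A. Butscher, R. Mazzeo, *CMC hypersurfaces condensing to geodesic segments and rays in Riemannian manifolds*, arXiv:0812.3133.

[CM] G. Ciraolo, F. Maggi, *On the shape of compact hypersurfaces with almost constant mean curvature*, Comm. Pure Appl. Math. 70 (2017); arXiv:1503.06674.

[D] O. Druet, *Sharp local isoperimetric inequalities involving the scalar curvature*, Proc. Amer. Math. Soc. 130 (2002).

[DW] M. G. Delgadino, D. Weser, *A Heintze–Karcher inequality with free boundaries and applications to capillarity theory*, arXiv:2210.16376.

[F1] M. M. Fall, *Embedded disc-type surfaces with large constant mean curvature and free boundaries*, Commun. Contemp. Math. 14 (2012).

[F2] M. M. Fall, *Area-minimizing regions with small volume in Riemannian manifolds with boundary*, Pacific J. Math. 244 (2010).

[FM] M. M. Fall, F. Mahmoudi, *Hypersurfaces with free boundary and large constant mean curvature: concentration along submanifolds*, Ann. Sc. Norm. Super. Pisa (5) 7 (2008), 407–446.

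[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JXZ] X. Jia, C. Xia, X. Zhang, *A Heintze–Karcher type inequality for hypersurfaces with capillary boundary*, arXiv:2203.06931.

[JZ] X. Jia, X. Zhang, *Quantitative Alexandrov theorem for capillary hypersurfaces in the half-space*, arXiv:2403.06597.

[L1] P. Laurain, *Asymptotic analysis for surfaces with large constant mean curvature and free boundaries*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 109–129.

[L2] P. Laurain, *Concentration of CMC surfaces in a 3-manifold*, arXiv:2211.11813.

[MP] R. Magnanini, G. Poggesi, *On the stability for Alexandrov's soap bubble theorem*, J. Anal. Math. 139 (2019).

[MS] J. H. Michael, L. M. Simon, *Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$*, Comm. Pure Appl. Math. 26 (1973).

[PX] F. Pacard, X. Xu, *Constant mean curvature spheres in Riemannian manifolds*, Manuscripta Math. 128 (2009).

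[R] R. C. Reilly, *Applications of the Hessian operator in a Riemannian manifold*, Indiana Univ. Math. J. 26 (1977).

[W] H. F. Weinberger, *Remark on the preceding paper of Serrin*, Arch. Rational Mech. Anal. 43 (1971).

[Y] R. Ye, *Foliation by constant mean curvature spheres*, Pacific J. Math. 147 (1991).
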